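\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\HH{\mathbb H}
\def\V{\mathcal V}
\def\I{\mathcal I}
\def\x{\mathbf x}
\def\one{\mathbf 1}
\def\wt{\widetilde}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Exponential wave equations at the endpoint]{Endpoint probabilistic well-posedness for exponential wave equations in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fractional wave equation with a renormalised exponential nonlinearity on a closed manifold of arbitrary dimension $d$, at the endpoint dispersion $\alpha=d/2$. Below an explicit value of the coupling constant, which depends only on $d$, we construct a global flow preserving the Gibbs measure and show that it is the almost sure limit of smooth solutions. This value is optimal for solutions which differ from the free evolution by a continuous function.
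\end{abstract}

\maketitle

\section{Introduction}
The aim of this article is to reach the endpoint in a theorem of Sun and Tzvetkov \cite{ST} on fractional wave equations with an exponential nonlinearity. They constructed a global flow on the support of the Gibbs measure, on a closed manifold of any dimension $d$, when the order $\alpha$ of the dispersion exceeds $d/2$. At $\alpha=d/2$ the data are no longer functions and the equation has to be renormalised. We treat this case in every dimension and on every closed manifold, up to an explicit value of the coupling constant. We then prove an ill-posedness result which shows that this value cannot be improved in our class of solutions.

\subsection{The renormalised equation}
Let $(M,g)$ be a connected closed Riemannian manifold of dimension $d\geq1$, and let $D=(1-\Delta_g)^{1/2}$. For $\beta>0$, the equation
\begin{equation}\label{formal}
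\partial_t^2u+D^{2\alpha}u+\beta e^{\beta u}=0,\qquad u:\R\times M\to\R,
\end{equation}
has the conserved energy $\frac12\int_M\big((D^\alpha u)^2+(\partial_tu)^2\big)+\int_Me^{\beta u}$. Fix a real orthonormal basis $(\varphi_n)_{n\ge0}$ of $L^2(M)$ with $-\Delta_g\varphi_n=\lambda_n^2\varphi_n$. The quadratic part of the energy corresponds to the law $\mu$ of
\begin{equation}\label{data}
(u_0,v_0)=\Big(\sum_n\frac{g_n}{\langle\lambda_n\rangle^\alpha}\varphi_n,\ \sum_nh_n\varphi_n\Big),
\end{equation}
where the $g_n,h_n$ are independent standard Gaussian variables. For $\alpha>d/2$ and $\beta=1$, it is shown in \cite[Theorems 1.3 and 1.4]{ST} that \eqref{formal} is almost surely globally well-posed, that the Gibbs measure is invariant, and that the solutions with spectrally truncated data converge locally uniformly.

From now on $\alpha=d/2$. We set
$$
A=D^{d/2},\qquad \nu_n=\langle\lambda_n\rangle^{d/2},\qquad z(t)=\cos(tA)u_0+A^{-1}\sin(tA)v_0.
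$$
We fix $s_0<0$ and view $\mu$ as a measure on $\mathcal H^{s_0}=H^{s_0}(M)\times H^{s_0-d/2}(M)$. For real $N\ge1$, let $\Pi_N$ be the projector onto the modes with $\nu_n\leq N$. Let $\pi_N=\psi(A/N)$, where $\psi:[0,\infty)\to[0,1]$ is smooth, equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$. The variances
$$
\sigma_N(x)=\E\,|\Pi_Nu_0(x)|^2,\qquad \wt\sigma_N(x)=\E\,|\pi_Nu_0(x)|^2
$$
are both $\kappa\log N+O(1)$, where $\kappa=2(2\pi)^{-d}|B^d|$ and $|B^d|$ is the volume of the unit ball of $\R^d$. The relevant parameter and its threshold are
$$
\gamma=\beta\sqrt\kappa,\qquad \gamma_*=\sqrt6-\sqrt2 .
$$
We use the Wick renormalisation, as in \cite{BTT,ORW}, and consider
\begin{equation}\label{eq}
\partial_t^2u+A^2u+\beta\,{:}e^{\beta u}{:}=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,v_0),
\end{equation}
where
$$
{:}e^{\beta u}{:}=\lim_{N\to\infty,\ N\text{ dyadic}}\mathcal N_N(u),\qquad \mathcal N_N(u)=\exp\big(\beta\pi_Nu-\tfrac12\beta^2\wt\sigma_N\big).
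$$
By a solution we mean a $u$ such that $(u,\partial_tu)$ is continuous in time with values in $\mathcal H^{s_0}$, this limit exists as a space-time distribution, and \eqref{eq} holds. The Gibbs measure is
$$
d\rho=\exp\Big(-\int_M{:}e^{\beta u_0}{:}\Big)\,d\mu .
$$
It is equivalent to $\mu$, see Proposition~\ref{gibbs}.

\subsection{Well-posedness below the threshold}
\begin{theorem}\label{thm1}
Let $d\geq1$ and $0<\gamma<\gamma_*$. There is a Borel set $\Sigma\subset\mathcal H^{s_0}$ with $\mu(\Sigma)=1$ such that, for each $(u_0,v_0)\in\Sigma$, equation \eqref{eq} has a unique global solution with $u-z\in C(\R\times M)$. The maps $\Phi(t)(u_0,v_0)=(u(t),\partial_tu(t))$ form a group of measurable bijections of $\Sigma$, and each of them preserves $\rho$.
\end{theorem}

Let $u_N$ be the solution of
\begin{equation}\label{smooth}
\partial_t^2u_N+A^2u_N+\beta e^{\beta u_N-\frac12\beta^2\sigma_N}=0,\qquad (u_N,\partial_tu_N)|_{t=0}=(\Pi_Nu_0,\Pi_Nv_0).
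\end{equation}
It is global and smooth, by the conservation of energy and the Moser--Trudinger inequality, as in \cite[Theorem 1.1]{ST}.

\begin{theorem}\label{thm2}
Let $d\geq1$ and $0<\gamma<\gamma_*$. Almost surely, as $N\to\infty$, the pair $(u_N,\partial_tu_N)$ converges to $(u,\partial_tu)$ in $\mathcal H^{s_0}$, locally uniformly in time, and $u_N-\Pi_Nz$ converges to $u-z$ locally uniformly on $\R\times M$.
\end{theorem}

Since $\kappa\leq2\pi^{-d}<1<\gamma_*^2$, the value $\beta=1$ is allowed in every dimension. Thus both theorems of \cite{ST} on the exponential nonlinearity extend, after renormalisation, to $\alpha=d/2$ on every closed manifold.

\begin{remark}
The Wick renormalisation gives only the linear dynamics when $0<\alpha<d/2$. Indeed, $\sigma_N$ is then of order $N^{2-4\alpha/d}$, while the truncated free wave is $O(\sqrt{\sigma_N\log N})$ on $[-T,T]\times M$ in probability. Its Wick exponential therefore tends to zero in $C([-T,T];H^d)$. By a contraction argument in this algebra, so does the nonlinear part of the solution.
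\end{remark}

\subsection{Ill-posedness above the threshold}
The constant $\gamma_*$ cannot be increased in either theorem, whatever the manifold.

\begin{theorem}\label{thm3}
Let $d\geq 1$.
\begin{enumerate}
\item If $\gamma_*<\gamma<2$, there is $c>0$ such that, for every $T>0$,
$$
\lim_{N\to\infty}\mu\big(\|u_N-\Pi_Nz\|_{L^\infty([0,T]\times M)}\geq c\log N\big)=1 .
$$
\item If $\gamma_*<\gamma<\sqrt2$, then almost surely there is no $T>0$ for which \eqref{eq} has a solution on $[0,T]$ with $u-z\in C([0,T]\times M)$.
\end{enumerate}
\end{theorem}

By Kahane's theory of multiplicative chaos \cite{K}, the Gibbs measure is nontrivial for all $\gamma<2$. Theorem~\ref{thm3} does not exclude that $u_N$ converges as a distribution when $\gamma_*\leq\gamma<2$. We do not settle this question, nor the validity of Theorem~\ref{thm1} at $\gamma=\gamma_*$.

\subsection{Earlier work and the method}
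The case $d=2$ of the endpoint problem was raised in \cite{ST}. On $\T^2$, Oh, Robert and Wang \cite{ORW} solved it for $\beta^2<\frac{32-16\sqrt3}{5}\pi\approx0.86\pi$, and Forlano and Zine \cite{FZ} reached $\beta^2<\frac{6\pi}5$. Both papers are written for the damped equation forced by white noise. For $d=2$ our condition reads $\beta^2<(16-8\sqrt3)\pi\approx2.14\pi$. The number $\gamma_*$ is the hyperbolic counterpart of the value $2\sqrt2-2$ found by Garban \cite{Ga} for the heat equation.

We know of no earlier result at the endpoint for $d\neq2$, which includes the half-Laplacian on the circle and the beam equation in dimension four. The arguments of \cite{ORW,FZ} rest on the explicit positive kernel of the two-dimensional wave equation. For $d\neq2$ the kernel oscillates and there is no finite speed of propagation. For $d\geq3$ there is a further obstacle: the group velocity is unbounded, so that on a general manifold a parametrix is available only for times which shrink with the frequency, and waves may refocus afterwards.

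Our proof needs no description of the kernel at such times. Apart from crude derivative bounds, it uses only that the kernel truncated at frequency $N$ has $L^2(M)$ norm $O(\sqrt{\log N})$. The dispersion enters through the decorrelation of the random wave $z$ over very short times, which follows from the pointwise Weyl law. The main new estimate, Proposition~\ref{max}, turns this decorrelation into a bound for the chaos which is uniform over polynomially many arbitrary kernels. Its proof is an induction on scales and borrows the broad--narrow dichotomy of Bourgain and Guth \cite{BG}. The idea of keeping the nonlinear part in $L^\infty$ and using the positivity of the chaos comes from \cite{Ga,ORW,FZ}. The globalisation follows Bourgain \cite{B}.

\section{Construction of the Gibbs measure}
\subsection{Notations}
Expectations are taken with respect to $\mu$. Implicit constants may depend on $M,\beta,\psi$, on a time horizon $T$ and on fixed exponents, but not on frequencies. Let $\mathcal F_N$ be the $\sigma$-algebra generated by $(\Pi_Nu_0,\Pi_Nv_0)$, and put
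$$
z_N=\Pi_Nz,\qquad \Theta_N=e^{\beta z_N-\frac12\beta^2\sigma_N},\qquad \theta_{K,N}=\Theta_N/\Theta_K\quad(1\le K\leq N).
$$
The field $\theta_{K,N}$ has mean one and is independent of $\mathcal F_K$, so $(\Theta_N)$ is a martingale. For dyadic $N\geq2$ we also put
$$
\Xi_N=\Theta_N-\Theta_{N/2},\qquad \wt\Theta_N=\mathcal N_N(z).
$$
The laws of these fields at time $t$ do not depend on $t$.

To compare the two truncations we use the Mehler operator
$$
\Gamma_NY(\vec u)=\int Y\big(\pi_N\vec u+(1-\pi_N^2)^{1/2}\vec u\,'\big)\,d\mu(\vec u\,').
$$
It preserves positivity and is a contraction on every $L^p(\mu)$, also for Banach-valued $Y$. A Gaussian integration gives $\Gamma_N\Theta_N=\wt\Theta_N$, and clearly $\Gamma_N\Theta_{N/2}=\Theta_{N/2}$. Hence
\begin{equation}\label{mehler}
\wt\Theta_N-\Theta_{N/2}=\Gamma_N\Xi_N .
\end{equation}

We write $\HH^a=H^{ad/2}(M)$, with norm $\|A^af\|_{L^2}$. The operators $\pi_N$ are uniformly bounded on $L^\infty(M)$, see \cite{BGT}. For $0<b<1$, the kernel of $A^{-2b}$ is positive and is $O(\dist(x,y)^{bd-d})$, as one sees by expressing it through the heat kernel. In particular,
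\begin{equation}\label{pos}
\|FV\|_{\HH^{-b}}\leq\|F\|_{L^\infty}\|V\|_{\HH^{-b}}\qquad\text{for }F\in C(M),\ V\geq0 .
\end{equation}

\subsection{Covariance of the free evolution}
We use H\"ormander's pointwise Weyl law \cite[Theorem 4.4]{H}, written with the geodesic phase as in \cite{CH1,CH2}. Uniformly in $x,y\in M$ and $\lambda\geq0$,
\begin{equation}\label{weyl}
\sum_{\lambda_n\leq\lambda}\varphi_n(x)\varphi_n(y)=\frac1{(2\pi)^d}\int_{|\xi|\leq\lambda}e^{i\xi_1\dist(x,y)}\,d\xi+O(\langle\lambda\rangle^{d-1}).
\end{equation}
Away from the diagonal both the sum and the integral are $O(\langle\lambda\rangle^{d-1})$. For $d=1$, \eqref{weyl} follows from the formula for the Dirichlet kernel. In particular $\sum_{\nu_n\leq N}\varphi_n(x)^2\lesssim N^2$.

The covariance of $z_N-z_K$ between the points $(t'+t,x)$ and $(t',y)$ is
$$
G_{K,N}(t,x,y)=\sum_{K<\nu_n\leq N}\frac{\cos(t\nu_n)}{\nu_n^2}\varphi_n(x)\varphi_n(y).
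$$
We call $\varrho=|t|+\dist(x,y)^{d/2}$ the \emph{separation} of these two points.

\begin{lemma}\label{cov}
Let $1\leq K\leq N$. Then $G_{K,N}(0,x,x)=\kappa\log(N/K)+O(1)$. If $|t|N\leq K^{2/d}$, then
$$
|G_{K,N}(t,x,y)|\leq\kappa\log_+\frac1{K\varrho}+C .
$$
\end{lemma}

\begin{proof}
Let $R=\dist(x,y)^{-d/2}\in(0,\infty]$, and let $j(a)$ be the average of $\cos(a\xi_1)$ over the unit sphere of $\R^d$. In polar coordinates, \eqref{weyl} gives for $\nu\ge1$
$$
\sum_{\nu_n\leq\nu}\varphi_n(x)\varphi_n(y)=\kappa\int_0^\nu j\big((r/R)^{2/d}\big)\,r\,dr+O(\nu^{2-2/d}).
$$
An integration by parts yields
$$
G_{K,N}(t,x,y)=\kappa\int_K^N\cos(tr)\,j\big((r/R)^{2/d}\big)\frac{dr}r+O\big(K^{-2/d}(1+|t|N)\big).
$$
This proves the first assertion. In the second one, the error term is $O(1)$ by assumption.

On $r\leq R$ we may replace $j$ by $1$ at a cost $O(1)$. The integral of $\cos(tr)/r$ over any interval contained in $[1/|t|,\infty)$ is bounded. So this region contributes at most $\kappa\log_+(\min(R,1/|t|)/K)+C$, and $\min(R,1/|t|)\leq2/\varrho$.

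The region $r\geq R$ contributes $O(1)$. For $d\geq2$ this follows from $|j(a)|\lesssim a^{-1/2}$. For $d=1$ we have $j=\cos$, the phases $r^2/R^2\pm tr$ have second derivative $2/R^2$, and the amplitude $1/r$ is monotone and at most $1/R$. Van der Corput's lemma then applies.
\end{proof}

It follows that, for fixed $1\le p<\infty$,
\begin{equation}\label{mom}
\|\theta_{K,N}(t,x)\|_{L^p(\mu)}\lesssim(N/K)^{\gamma^2(p-1)/2},\qquad \|\Theta_N(t,x)\|_{L^p(\mu)}\lesssim N^{\gamma^2(p-1)/2}.
\end{equation}
The derivatives of $z_N$ and $\sigma_N$ of a given order grow at most polynomially in $N$, in every $L^p(\mu)$. So the chain rule also gives the crude bound
\begin{equation}\label{crude}
\E\,\|\Theta_N(t)\|_{\HH^2}^p\lesssim N^{C_p}.
\end{equation}

\subsection{Definition of the Gibbs measure}
For dyadic $N$, let $d\rho_N=\exp\big(-\int_M\wt\Theta_N(0)\big)d\mu$.

\begin{proposition}\label{gibbs}
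Let $\gamma^2/2<b<1$. Then $\Theta_N(0)$ and $\wt\Theta_N(0)$ converge to the same positive measure, almost surely in $\HH^{-b}$ and in $L^2(\mu;\HH^{-b})$. The measure $\rho$ is equivalent to $\mu$, and $\rho_N\to\rho$ in total variation. Moreover $\Theta_N$ and $\wt\Theta_N$ converge almost surely in $L^2_{loc}(\R;\HH^{-b})$ to the same limit $\Theta\ge0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{cov}, $\E[\Theta_N(t,x)\Theta_N(t,y)]\lesssim\dist(x,y)^{-\gamma^2d/2}$. Therefore
\begin{equation}\label{Hb}
\E\|\Theta_N(t)\|_{\HH^{-b}}^2\lesssim\iint_{M\times M}\dist(x,y)^{bd-d-\gamma^2d/2}\,dx\,dy\lesssim1 .
\end{equation}
The martingales $\Theta_N(0)\in\HH^{-b}$ and $\Theta_N\in L^2([-T,T];\HH^{-b})$ are thus bounded in $L^2(\mu)$. They converge almost surely and in $L^2(\mu)$, and their dyadic increments are square summable in $L^2(\mu)$. By \eqref{mehler}, the smooth truncations have the same limits. The density of $\rho$ is then almost surely positive. The convergence of $\rho_N$ follows because $e^{-x}$ is Lipschitz on $[0,\infty)$.
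\end{proof}

If $w$ is continuous, then $\pi_Nw\to w$ locally uniformly. Positive distributions which converge also converge weakly as measures. Hence, whenever $\wt\Theta_N\to\Theta$ as distributions,
\begin{equation}\label{shift}
{:}e^{\beta(z+w)}{:}=e^{\beta w}\,\Theta .
\end{equation}

\section{Probabilistic local well-posedness}
In this section and the next two we assume $\gamma<\gamma_*$. In particular $\gamma^2<1.08$.

\subsection{Deterministic theory}
Let $s=9/20$ and
$$
B=C(M)\cap\HH^s,\qquad \|F\|_B=\|F\|_{L^\infty}+\|F\|_{\HH^s},\qquad X_T=C([-T,T];B).
$$
The space $B$ is an algebra, so $F\mapsto e^{\beta F}$ is Lipschitz on its bounded sets. It contains $\HH^a$ for $a>1$. Smooth functions are dense in $B$, and $\pi_N\to\mathrm{Id}$ strongly on $B$. With $a_\pm=\max(\pm a,0)$, define
$$
\I_\pm G(t)=\int_{-T}^TA^{-1}\sin\big((t-t')_\pm A\big)G(t')\,dt' .
$$
The Duhamel integral from time $0$ is $\I G=\I_+(\one_{[0,T]}G)+\I_-(\one_{[-T,0]}G)$.

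Let $\V_T$ be the completion of $L^1([-T,T];B)$ for the norm
$$
\|V\|_{\V_T}=\int_{-T}^T\sup_{\|F\|_B\leq1}\|V(t)F\|_{\HH^{s-1}}\,dt+\sum_\pm\ \sup_{\|F\|_{X_T}\leq1}\|\I_\pm(VF)\|_{X_T}.
$$
The first term controls $\I_\pm(VF)$ in $C([-T,T];\HH^s)$, so the elements of $\V_T$ are identified with distributions. For intervals $I$ and for $T'\geq T+|t_0|$ we have
\begin{equation}\label{Vprop}
\begin{aligned}
\|V\|_{\V_T}&\lesssim\|V\|_{L^1([-T,T];B)}, &\|FV\|_{\V_T}&\lesssim\|F\|_{X_T}\|V\|_{\V_T},\\
\|\one_IV\|_{\V_T}&\leq\|V\|_{\V_T}, &\|V(t_0+\cdot)\|_{\V_T}&\leq\|V\|_{\V_{T'}}.
\end{aligned}
\end{equation}
It suffices to check these for $V\in L^1_tB$. The first holds because $A^{-1}$ maps $\HH^s$ into $B$, and the second is the algebra property. For the third, approximate $\one_I$ by continuous cut-offs and absorb them into $F$. The fourth follows from the third. By density, we also get
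\begin{equation}\label{short}
\lim_{\tau\to0}\ \sup_{|I|\leq\tau}\|\one_IV\|_{\V_T}=0\qquad\text{for every }V\in\V_T .
\end{equation}

\begin{proposition}\label{det}
Assume that $V_N\to V$ in $\V_T$, and let $P_N$ be either $\mathrm{Id}$ or $\pi_N^2$. Define on $X_T$
$$
\Psi(w)=-\beta\,\I(Ve^{\beta w}),\qquad \Psi_N(w)=-\beta P_N\I(V_Ne^{\beta w}).
$$
\begin{enumerate}
\item Each of these maps has at most one fixed point.
\item If the $\Psi_N$ have fixed points which are bounded in $X_T$ along a sequence $N\to\infty$, then $\Psi$ has a fixed point.
\item If $\Psi$ has a fixed point $w$, then $\Psi_N$ has a fixed point $w_N$ for large $N$, and $w_N\to w$ in $X_T$.
\end{enumerate}
\end{proposition}

\begin{proof}
First, $\Psi_N\to\Psi$ uniformly on bounded sets. For this it is enough that the operator $F\mapsto(1-\pi_N^2)\I(VF)$ tends to zero in norm on $X_T$. If $V\in L^1_tB$, this holds because $\I(VF)$ is bounded in $\HH^{1+s}$ and $\HH^{1+s/2}\subset B$. The general case follows by density.

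Fix $R$. For $1\leq j\leq m$, let $I_j=\{(j-1)T/m\leq|t|\leq jT/m\}$. By \eqref{short}, we can choose $m$ such that, for $w,w'$ in the ball of radius $R+1$ of $X_T$,
$$
\|\Psi(w)-\Psi(w')\|_{C(I_j;B)}\leq\frac12\sum_{i\leq j}\|w-w'\|_{C(I_i;B)},
$$
and such that the same holds for $\Psi_N$ when $N$ is large. On this ball the maps are then $\frac23$-Lipschitz for the norm $\|w\|_*=\max_j4^{-j}\|w\|_{C(I_j;B)}$. As $R$ is arbitrary, this proves (1) for $\Psi$. The same argument, with $m$ depending on $N$, applies to each $\Psi_N$.

Suppose that $\|w'\|_{X_T}\leq R$ and $\epsilon=\|\Psi(w')-w'\|_{X_T}\leq4^{-m}$. The set $\{\|w-w'\|_*\leq\epsilon\}$ lies in the ball of radius $R+1$. It is mapped into itself by $\Psi$, since $\frac23+\frac14<1$. So $\Psi$ has a fixed point within distance $4^m\epsilon$ of $w'$ in $X_T$. Taking for $w'$ a fixed point of $\Psi_N$ gives (2). Exchanging the roles of $\Psi$ and $\Psi_N$ gives (3).
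\end{proof}

By \eqref{short}, a weight $V\in\V_T$ always yields a solution on a short time interval. Our task is therefore to prove that $\Theta_N$ converges in $\V_T$.

\subsection{Cancellations at a fixed time}
\begin{lemma}\label{canc}
Let $\epsilon_0=1/600$. If $k_1,\dots,k_n$ are deterministic functions on $M$ with $|k_i|\leq1$, then for every $t$
\begin{equation}\label{canc1}
\E\max_{i\leq n}\sup_{\|F\|_B\leq1}\Big|\int_Mk_iF\,\Xi_N(t)\Big|\lesssim\sqrt{\log(2n)}\,N^{-\epsilon_0}.
\end{equation}
Moreover, for some $c>0$,
\begin{equation}\label{canc2}
\E\sup_{\|F\|_B\leq1}\|F\,\Xi_N(t)\|_{\HH^{s-1}}\lesssim N^{-c}.
\end{equation}
\end{lemma}

\begin{proof}
We omit $t$. We first show that, uniformly in $m$,
\begin{equation}\label{mp}
\E\max_i\Big|\int_Mk_i\varphi_m\Xi_N\Big|^2\lesssim\log(2n)\,N^{\gamma^2-2}.
\end{equation}
We use the rotation argument of Maurey and Pisier \cite{P}. Let $Y=z_N-z_{N/2}$, let $Y'$ be a copy of $Y$ independent of everything else, and put $Y_\phi=Y\sin\phi+Y'\cos\phi$. Write $\Theta_N[Y_\phi]$ for the field obtained by replacing $Y$ by $Y_\phi$ in $\Theta_N$. Then
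$$
\Xi_N=\beta\,\E_{Y'}\int_0^{\pi/2}\Theta_N[Y_\phi]\,\partial_\phi Y_\phi\,d\phi ,
$$
and $(Y_\phi,\partial_\phi Y_\phi)$ has the law of $(Y,Y')$. So the left side of \eqref{mp} is at most $C\,\E\max_i|\int k_i\varphi_m\Theta_NY'|^2$. Given $\Theta_N$, these $n$ integrals are centred Gaussian variables of variance at most $4N^{-2}\|\varphi_m\Theta_N\|_{L^2}^2$. Now \eqref{mp} follows from \eqref{mom}.

Let $K=N^{5/6}$ and $\|F\|_B\leq1$. By the Cauchy--Schwarz inequality,
$$
\Big|\int k_i(\pi_KF)\,\Xi_N\Big|\leq\Big(\sum_{\nu_m\leq K}\nu_m^{-2s}\max_i\Big|\int k_i\varphi_m\Xi_N\Big|^2\Big)^{1/2}.
$$
By \eqref{mp} and Weyl's law, the right side has expectation $O(\sqrt{\log(2n)}\,K^{1-s}N^{\gamma^2/2-1})$. Here the exponent of $N$ is at most $\frac{11}{24}-0.46=-\epsilon_0$.

Interpolation between $L^2$ and $L^\infty$ gives $\|(1-\pi_K)F\|_{L^4}\lesssim K^{-s/2}$. So the remaining part of $F$ contributes at most
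$$
CK^{-s/2}\,\E\|\Xi_N\|_{L^{4/3}}\lesssim N^{-3/16+\gamma^2/6}\leq N^{-\epsilon_0}.
$$
This proves \eqref{canc1}.

Since $\HH^2\subset B$ and $B$ is an algebra, \eqref{canc1} with $k_1=1$ gives $\E\sup_F\|F\Xi_N\|_{\HH^{-2}}\lesssim N^{-\epsilon_0}$. With $b=0.54$, \eqref{pos} and \eqref{Hb} give $\E\sup_F\|F\Xi_N\|_{\HH^{-b}}\lesssim1$. As $b<1-s<2$, interpolation and H\"older's inequality yield \eqref{canc2}.
\end{proof}

\subsection{A maximal estimate for the chaos}
From now on $p=\sqrt6/\gamma$, so that $p>2$. Since $\gamma<\gamma_*$,
$$
\frac{\gamma^2(p-1)}2+\frac3p=\sqrt6\,\gamma-\frac{\gamma^2}2<2 .
$$
We can therefore fix $q\in(2,p)$ such that
\begin{equation}\label{pq}
\frac{\gamma^2(p-1)}2+\frac3p\leq1+\frac2q .
\end{equation}
We denote the conjugate exponents by $p',q'$. Note that $q'<2$.

\begin{proposition}\label{max}
For all $a,\delta>0$ there is $C$ with the following property. Let $N\geq1$, let $I$ be an interval with $|I|\leq1$, and let $k_1,\dots,k_n\geq0$ be deterministic functions on $I\times M$. Assume that $n\leq(2N)^a$ and that $\|k_i(t)\|_{L^{q'}(M)}\leq1$ for all $i,t$. Then
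$$
\Big\|\max_{i\leq n}\int_{I\times M}k_i\,\Theta_N\Big\|_{L^p(\mu)}\leq CN^\delta|I|^{1/p}.
$$
\end{proposition}

\begin{proof}
Let $m>d+1$ and $\ell\geq p$ be integers, to be chosen at the end, and let $L=N^{1/m}$. For $\Lambda\geq1$, partition $M$ into the Voronoi cells of a maximal $\Lambda^{-2/d}$-separated set. Their volumes lie between $c_0\Lambda^{-2}$ and $c_0^{-1}\Lambda^{-2}$, where $0<c_0\le |M|$ depends only on $M$.

We prove the following statement by downward induction on $j\in\{d,\dots,m-1\}$. For every interval $J\subset I$ with $|J|\leq L^{-j}$, every measurable $U\subset M$ with $|U|\geq c_0L^{-2j}$ and every deterministic nonnegative $f\in L^p(J\times U)$,
\begin{equation}\label{ind}
\Big\|\max_i\int_{J\times U}k_if\,\theta_{L^{j+1},N}\Big\|_{L^p(\mu)}\leq C_j\,L^{-j/p'}\,|U|^{\frac1q-\frac1p}\,\|f\|_{L^p(J\times U)},
\end{equation}
where $C_{m-1}=1$ and $C_j=C(\ell)\,n^{1/\ell}C_{j+1}$.

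For $j=m-1$ we have $\theta_{N,N}=1$, and \eqref{ind} is H\"older's inequality. Assume now that \eqref{ind} holds at level $j+1$. Put
$$
\Lambda=L^{j+1},\qquad\theta=\theta_{\Lambda,\Lambda L},\qquad\theta'=\theta_{\Lambda L,N}.
$$
The fields $\theta,\theta'$ are independent and their product is $\theta_{\Lambda,N}$.

\smallskip
\emph{Step 1: the dichotomy.} Extend $f$ by zero to $J\times M$. Cut $J$ into at most $2L$ intervals $J'$ of length $\Lambda^{-1}$, the last one possibly shorter. A \emph{box} is a product $Q=J'\times U'$, where $U'$ is a cell at scale $\Lambda$. Two boxes are \emph{neighbours} if they contain points with separation at most $\Lambda^{-1}$. Each box has at most $R$ neighbours, itself included, with $R$ depending only on $M$. Define
$$
\xi_{i,Q}=\int_Qk_if\theta\theta',\qquad S_i=\sum_Q\xi_{i,Q},\qquad S_i^*=\sum\xi_{i,Q_1}\cdots\xi_{i,Q_\ell},
$$
where the last sum is over the ordered $\ell$-tuples in which no two boxes are neighbours. Suppose that $S_i>2\ell R\max_Q\xi_{i,Q}$. When $Q_1,\dots,Q_\ell$ are chosen one after the other, the boxes excluded at each stage carry less than half of $S_i$. Thus $S_i^*\geq(S_i/2)^\ell$. In all cases,
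\begin{equation}\label{bn}
\max_iS_i\leq2\Big(\sum_iS_i^*\Big)^{1/\ell}+2\ell R\Big(\sum_Q\max_i\xi_{i,Q}^p\Big)^{1/p}.
\end{equation}

\smallskip
\emph{Step 2: the first term.} If $t$ is a difference of two times in $J$, then $|t|\Lambda L\leq L^2\leq\Lambda^{2/d}$, because $j\geq d$. By Lemma~\ref{cov}, the covariance of $z_{\Lambda L}-z_\Lambda$ between points of two boxes which are not neighbours is bounded by a constant. Hence $\E[\theta(\x_1)\cdots\theta(\x_\ell)]\leq C(\ell)$ when the $\x_h$ lie in the boxes of one of our tuples. It follows that
$$
\E\Big[\sum_iS_i^*\,\Big|\,\theta'\Big]\leq C(\ell)\,n\,\Big(\max_i\int_{J\times U}k_if\theta'\Big)^\ell .
$$
Since $p\leq\ell$, Jensen's inequality bounds the $L^p(\mu)$ norm of the first term in \eqref{bn} by
$$
C(\ell)\,n^{1/\ell}\sum_{J'}\Big\|\max_i\int_{J'\times U}k_if\theta'\Big\|_{L^p(\mu)} .
$$
We apply the induction hypothesis on each $J'\times U$ and use
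$$
\Lambda^{-1/p'}\sum_{J'}\|f\|_{L^p(J'\times U)}\leq(2L/\Lambda)^{1/p'}\|f\|_{L^p(J\times U)} .
$$
As $L/\Lambda=L^{-j}$, this gives a bound of the form \eqref{ind}.

\smallskip
\emph{Step 3: the second term.} Condition on $\theta$ and apply the induction hypothesis on $Q=J'\times U'$, with $f\theta$ in place of $f$. By \eqref{mom},
$$
\big\|\max_i\xi_{i,Q}\big\|_{L^p(\mu)}\lesssim C_{j+1}\,\Lambda^{-1/p'}\,|U'|^{\frac1q-\frac1p}\,L^{\gamma^2(p-1)/2}\,\|f\|_{L^p(Q)} .
$$
We have $|U'|\lesssim L^{-2}|U|$ and $q<p$. Summing the $p$-th powers over $Q$, we obtain the right side of \eqref{ind} with $C_j$ replaced by
$$
C(\ell)\,C_{j+1}\,L^{\frac{\gamma^2(p-1)}2-\frac1{p'}-\frac2q+\frac2p}.
$$
The exponent of $L$ is nonpositive by \eqref{pq}. This closes the induction.

\smallskip
\emph{Step 4: conclusion.} Cut $I$ into at most $2L^d$ intervals of length at most $L^{-d}$. On each of them, condition on $\mathcal F_{L^{d+1}}$ and apply \eqref{ind} with $j=d$, $U=M$ and $f=\Theta_{L^{d+1}}$. By \eqref{mom} and H\"older's inequality for the sum,
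$$
\Big\|\max_i\int_{I\times M}k_i\Theta_N\Big\|_{L^p(\mu)}\lesssim C(\ell)^m\,(2N)^{\frac{am}{\ell}}\,N^{\frac{(d+1)\gamma^2(p-1)}{2m}}\,|I|^{1/p}.
$$
We choose first $m$ and then $\ell$ so that both exponents are at most $\delta/2$.
\end{proof}

\subsection{Convergence of the random weights}
For a random variable $Y\geq0$ and $0<\tau\leq1$, let
$$
[Y]_\tau=\inf\big\{\tau^{-1}\|Y_1\|_{L^1(\mu)}+\tau^{-1/p}\|Y_2\|_{L^p(\mu)}:\ Y\leq Y_1+Y_2,\ Y_1,Y_2\geq0\big\}.
$$
This quantity is monotone and subadditive, and it is not increased by $\Gamma_N$. Moreover
\begin{equation}\label{markov}
\E\,Y\leq[Y]_\tau,\qquad\mu(Y>2\eta)\leq\tau\big(\eta^{-1}[Y]_\tau+\eta^{-p}[Y]_\tau^p\big).
\end{equation}

\begin{proposition}\label{main}
There is $c>0$ such that, for every $T$ and every interval $I\subset[-T,T]$ of length $\tau\leq1$,
$$
\big[\|\one_I\Xi_N\|_{\V_T}\big]_\tau+\big[\|\one_I(\wt\Theta_N-\Theta_{N/2})\|_{\V_T}\big]_\tau\leq C_TN^{-c}.
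$$
\end{proposition}

\begin{proof}
By \eqref{mehler} it suffices to treat $\Xi_N$. The first term of the $\V_T$ norm, and hence the $\HH^s$ part of the second, is controlled by \eqref{canc2}. It remains to bound $\I_\pm(\one_I\Xi_NF)$ in $L^\infty$, uniformly over $\|F\|_{X_T}\leq1$.

Let $N_1$ be a large fixed power of $N$. We have $\sum_{\nu_n>N_1}\nu_n^{-2-2s}\varphi_n(x)^2\lesssim N_1^{-2s}$. So the Cauchy--Schwarz inequality and the algebra property give
$$
\|(1-\Pi_{N_1})\I_\pm(\one_I\Xi_NF)\|_{L^\infty}\lesssim N_1^{-s}\int_I\|\Xi_N(t')\|_B\,dt' .
$$
By \eqref{crude}, we can choose the power so that the right side has expectation $O(\tau/N)$.

The value of $\Pi_{N_1}\I_\pm(\one_I\Xi_NF)$ at $\x=(t,x)$ is $\int_{I\times M}W_\x F\,\Xi_N$, where
$$
W_\x(t',x')=\sum_{\nu_n\leq N_1}\frac{\sin((t-t')_\pm\nu_n)}{\nu_n}\varphi_n(x)\varphi_n(x').
$$
By orthogonality,
\begin{equation}\label{WL2}
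\|W_\x(t')\|_{L^2(M)}^2\leq\sigma_{N_1}(x)\lesssim\log N .
\end{equation}
The map $\x\mapsto W_\x\in L^\infty$ is Lipschitz, with a constant polynomial in $N$. Hence there are deterministic points $\x_1,\dots,\x_n$, with $n\leq N^a$ and $a$ independent of $N$, such that every $W_\x$ with $|t|\le T$ is within $1/N$ of some $W_i=W_{\x_i}$ in $L^\infty$. Replacing $W_\x$ by $W_i$ costs at most $N^{-1}\int_{I\times M}|\Xi_N|$, which has expectation $O(\tau/N)$.

Write $W_i=W_i'+W_i''$, where $W_i'=W_i\one_{\{|W_i|\leq N^{\epsilon_0/2}\}}$. Applying \eqref{canc1} at each time, we get
$$
\E\max_i\sup_F\Big|\int_{I\times M}W_i'F\,\Xi_N\Big|\lesssim\tau N^{-\epsilon_0/2}\sqrt{\log N}.
$$
Since $q'<2$, \eqref{WL2} implies $\|W_i''(t')\|_{L^{q'}}\lesssim N^{-2\delta}\log N$, with $\delta=\frac{\epsilon_0}4(1-\frac2q)>0$. We use $|F\Xi_N|\leq\Theta_N+\Theta_{N/2}$ and Proposition~\ref{max} to conclude that
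$$
\Big\|\max_i\sup_F\Big|\int_{I\times M}W_i''F\,\Xi_N\Big|\,\Big\|_{L^p(\mu)}\lesssim\tau^{1/p}N^{-\delta}\log N .
$$
Adding these bounds proves the proposition.
\end{proof}

\begin{proposition}\label{weights}
Almost surely, for every $T$, both $\Theta_N$ ($N$ real) and $\wt\Theta_N$ ($N$ dyadic) converge to $\Theta$ in $\V_T$. Moreover, for all $T\geq1$ and $\eta>0$,
\begin{equation}\label{tail}
\lim_{\tau\to0}\ \limsup_{N\to\infty}\ \tau^{-1}\mu\big(\|\one_{[0,\tau]}\wt\Theta_N\|_{\V_T}>\eta\big)=0 .
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{main}, the expectations of $\|\Xi_N\|_{\V_T}$ and $\|\wt\Theta_N-\Theta_{N/2}\|_{\V_T}$ are summable over dyadic $N$. Both dyadic sequences therefore converge to $\Theta$, almost surely and in $L^1(\mu;\V_T)$. Consequently $\Theta_N=\E[\Theta\,|\,\mathcal F_N]$ for every real $N$. A martingale of this form converges almost surely in any Banach space \cite[Chapter 1]{P2}. This proves the first assertion.

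For dyadic $N>N_0$, write $\wt\Theta_N=\Theta_{N_0}+\sum_{N_0<K<N}\Xi_K+(\wt\Theta_N-\Theta_{N/2})$, the sum being over dyadic $K$. By \eqref{Vprop} and \eqref{crude}, the $L^p(\mu)$ norm of $\|\one_{[0,\tau]}\Theta_{N_0}\|_{\V_T}$ is at most $C(N_0)\tau$. Hence
$$
\big[\|\one_{[0,\tau]}\wt\Theta_N\|_{\V_T}\big]_\tau\leq C(N_0)\tau^{1/p'}+CN_0^{-c}.
$$
We obtain \eqref{tail} from \eqref{markov} by letting $\tau\to0$ and then $N_0\to\infty$.
\end{proof}

\section{Global existence and measure invariance}
\subsection{The truncated Hamiltonian flow}
For dyadic $N$, consider
\begin{equation}\label{trunc}
\partial_t^2u+A^2u+\beta\pi_N\mathcal N_N(u)=0 .
\end{equation}
On the modes $\nu_n>N$ this is the free equation. On the other modes it is a finite-dimensional Hamiltonian system, with the coercive Hamiltonian $\frac12\int_M((Au)^2+v^2)+\int_M\mathcal N_N(u)$. So \eqref{trunc} has a global flow $\Phi_N(t)$. This flow preserves $\rho_N$, by Liouville's theorem and the invariance of $\mu$ under the free flow.

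Let $\wt u_N$ be the solution of \eqref{trunc} with data $(u_0,v_0)$, and put $\wt w_N=\pi_N(\wt u_N-z)$. Then $\mathcal N_N(\wt u_N)=\wt\Theta_Ne^{\beta\wt w_N}$ and
\begin{equation}\label{wN}
\wt u_N=z-\beta\pi_N\I(\wt\Theta_Ne^{\beta\wt w_N}),\qquad \wt w_N=-\beta\pi_N^2\I(\wt\Theta_Ne^{\beta\wt w_N}).
\end{equation}

\subsection{Construction of global solutions}
\begin{proposition}\label{bound}
For every $T\in\N$, almost surely $\liminf_{N\to\infty}\|\wt w_N\|_{X_T}<\infty$.
\end{proposition}

\begin{proof}
Let $\tau=1/m$ with $m\in\N$, and let $\mathcal G$ be the set of data for which $\|\one_{[0,\tau]}\wt\Theta_N\|_{\V_{2T}}\leq\eta$. We fix $\eta$ small, independently of $N$ and $\tau$, so that for such data the map
$$
w\mapsto-\beta\pi_N^2\I(\one_{[0,\tau]}\wt\Theta_Ne^{\beta w})
$$
is a contraction of the unit ball of $X_{2T}$. Its fixed point agrees with $\wt w_N$ on $[0,\tau]$. By \eqref{Vprop}, data in $\mathcal G$ therefore satisfy $\|\one_{[0,\tau]}\mathcal N_N(\wt u_N)\|_{\V_{2T}}\leq C$.

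Suppose that $\Phi_N(j\tau)(u_0,v_0)\in\mathcal G$ for all integers $-mT\leq j<mT$. Translating in time and summing over $j$, we find $\|\mathcal N_N(\wt u_N)\|_{\V_T}\leq2CmT$. By \eqref{wN}, $\|\wt w_N\|_{X_T}\leq C'mT$. Since $\rho_N$ is invariant and $\rho_N\leq\mu$,
$$
\rho_N\big(\|\wt w_N\|_{X_T}>C'mT\big)\leq2T\tau^{-1}\mu(\mathcal G^c).
$$
We let $N\to\infty$, using Proposition~\ref{gibbs} and Fatou's lemma. Then we let $m\to\infty$, using \eqref{tail}. This gives $\rho(\liminf_N\|\wt w_N\|_{X_T}=\infty)=0$, and $\rho$ is equivalent to $\mu$.
\end{proof}

Let $\Sigma$ be the set of data such that, for every $T\in\N$, the sequence $\wt\Theta_N$ converges in $\V_T$ and $\liminf_N\|\wt w_N\|_{X_T}<\infty$. It is a Borel set, and $\mu(\Sigma)=1$ by Propositions~\ref{weights} and~\ref{bound}. Suppose that the first condition holds, with limit $\Theta$. By Proposition~\ref{det}, the second one is then equivalent to the existence of a solution $w\in C(\R;B)$ of
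\begin{equation}\label{w}
w=-\beta\,\I(\Theta e^{\beta w}).
\end{equation}
This solution is unique, and $\wt w_N\to w$ in every $X_T$. By \eqref{shift}, $u=z+w$ solves \eqref{eq}.

Conversely, let $z+w$ solve \eqref{eq} with $w$ continuous. By \eqref{shift} and \eqref{pos}, the nonlinearity belongs to $L^1_{loc}(\R;\HH^{s-1})$. So $w$ satisfies \eqref{w} and belongs to $C(\R;B)$. This proves the existence and uniqueness statements of Theorem~\ref{thm1}.

Next, let $(u_0,v_0)\in\Sigma$ and $t_0\in\R$. The free evolution of $\Phi(t_0)(u_0,v_0)$ is $(z+h)(t_0+\cdot)$, where
$$
h(t)=-\beta\int_0^{t_0}A^{-1}\sin((t-t')A)\big(\Theta e^{\beta w}\big)(t')\,dt' .
$$
Up to a sign, $h=\beta(\I_+-\I_-)(\one_I\Theta e^{\beta w})$, where $I$ is the interval between $0$ and $t_0$. Thus $h\in C(\R;B)$. The weights attached to the new data are $(e^{\beta\pi_Nh}\wt\Theta_N)(t_0+\cdot)$. By \eqref{Vprop} they converge in every $\V_T$ to $(e^{\beta h}\Theta)(t_0+\cdot)$. The function $(w-h)(t_0+\cdot)$ solves \eqref{w} with this weight. Hence $\Phi(t_0)\Sigma\subset\Sigma$ and $\Phi(t)\Phi(t_0)=\Phi(t+t_0)$ on $\Sigma$. In particular each $\Phi(t)$ is a bijection of $\Sigma$.

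\subsection{Measure invariance}
For data in $\Sigma$, we have $\wt\Theta_Ne^{\beta\wt w_N}\to\Theta e^{\beta w}$ in $L^1_{loc}(\R;\HH^{s-1})$. By \eqref{wN}, $\Phi_N(t)\to\Phi(t)$ pointwise on $\Sigma$, in $\mathcal H^{s_0}$. So $\Phi(t)$ is measurable. For $f$ bounded and continuous on $\mathcal H^{s_0}$, dominated convergence and Proposition~\ref{gibbs} give
$$
\int f\circ\Phi(t)\,d\rho=\lim_{N\to\infty}\int f\circ\Phi_N(t)\,d\rho_N=\lim_{N\to\infty}\int f\,d\rho_N=\int f\,d\rho .
$$
Theorem~\ref{thm1} is proved.\qed

\section{Limit of the smooth approximations: proof of Theorem~\ref{thm2}}
By \eqref{smooth}, the function $w_N=u_N-z_N$ satisfies $w_N=-\beta\,\I(\Theta_Ne^{\beta w_N})$. Almost surely, the data belong to $\Sigma$ and $\Theta_N\to\Theta$ in every $\V_T$. Parts (1) and (3) of Proposition~\ref{det}, with $P_N=\mathrm{Id}$, show that $w_N\to w$ in every $X_T$. In particular the convergence is locally uniform.

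It follows that $\Theta_Ne^{\beta w_N}\to\Theta e^{\beta w}$ in $L^1_{loc}(\R;\HH^{s-1})$. Hence $\partial_tw_N\to\partial_tw$ in $\HH^{s-1}$, locally uniformly in time. Finally $(z_N,\partial_tz_N)\to(z,\partial_tz)$ in $\mathcal H^{s_0}$, uniformly in time. This proves Theorem~\ref{thm2}.\qed

\section{Ill-posedness above the threshold}
Fix $T>0$. For $\x=(t_0,x_0)$, let
$$
Q_N(\x)=\{(t,x):|t-t_0|\leq N^{-1},\ \dist(x,x_0)\leq N^{-2/d}\}.
$$

\subsection{Large values of the free evolution}
We compare the field with a branching random walk, a standard device for log-correlated fields (see \cite{BZ}). Since Lemma~\ref{cov} covers only short times, we make the comparison separately in successive frequency ranges.

\begin{lemma}\label{high}
Let $\epsilon>0$. With probability tending to one as $N\to\infty$, there is $\x\in[T/4,3T/4]\times M$ such that $z_N\geq(\sqrt{6\kappa}-\epsilon)\log N$ on $Q_N(\x)$.
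\end{lemma}

\begin{proof}
\emph{Step 1: oscillations.} On any set $Q_N(\x)\subset[0,T]\times M$, the field $z_N$ differs from $z_N(\x)$ by at most
$$
\Omega_N=\sup_{[0,T]\times M}\big(N^{-1}|\partial_tz_N|+N^{-2/d}|\nabla z_N|\big).
$$
The Gagliardo--Nirenberg inequality gives $\|\nabla\Pi_K\|_{L^2\to L^\infty}\lesssim K^{1+2/d}$, that is, $\sum_{\nu_n\leq K}|\nabla\varphi_n(x)|^2\lesssim K^{2+4/d}$. Together with \eqref{weyl}, this shows that the Gaussian fields $N^{-1}\partial_tz_N$ and $N^{-2/d}\nabla z_N$ have bounded variance. Their Lipschitz norms have expectation at most polynomial in $N$. Passing to a net of polynomial size, we get $\E\,\Omega_N\lesssim\sqrt{\log N}$.

\smallskip
\emph{Step 2: one frequency range.} We claim that, for $L$ large, every $\Lambda\geq L^d$ and every $\x$, there is a finite set $E\subset Q_\Lambda(\x)$ such that $Y=z_{\Lambda L}-z_\Lambda$ satisfies
\begin{equation}\label{window}
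\E\max_EY\geq(\sqrt{6\kappa}-\epsilon/4)\log L .
\end{equation}
Fix a large integer $m$ and put $K=L^{1/m}$. In normal coordinates, build a tree of nested rectangles in $Q_\Lambda(\x)$, with generations $0\le j\le m$. A rectangle of generation $j$ has time side $c(\Lambda K^j)^{-1}$ and space sides $c(\Lambda K^j)^{-2/d}$, with $c$ small. Keeping every second subinterval in each coordinate, we give each rectangle of generation $j<m$ at least $c'K^3$ children, with mutual separation $\gtrsim(\Lambda K^{j+1})^{-1}$. Let $E$ consist of one point in each rectangle of generation $m$.

Let $\x',\x''\in E$ be distinct, with last common ancestor in generation $j$. Lemma~\ref{cov} applies, since $L\leq\Lambda^{2/d}$. It bounds the covariance of $Y(\x')$ and $Y(\x'')$ by $\kappa(j+1)\log K+C$. So, for $K$ large,
$$
\E|Y(\x')-Y(\x'')|^2\geq2\kappa\,(m-2-j)_+\log K .
$$
Attach independent centred Gaussian variables of variance $\kappa\log K$ to the rectangles of generations $1,\dots,m-2$. Let $Z(\x')$ be their sum over the ancestors of $\x'$. The right side above equals $\E|Z(\x')-Z(\x'')|^2$. The Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT} therefore gives $\E\max_EY\geq\E\max_EZ$. Choosing the best child at each generation, we find
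$$
\E\max_EZ\geq(1-o(1))(m-2)\sqrt{\kappa\log K}\sqrt{2\log(c'K^3)}\qquad(K\to\infty).
$$
This implies \eqref{window} when $m$ is large.

\smallskip
\emph{Step 3: iteration.} Let $L=N^{1/\ell}$, with $\ell$ a large fixed integer. Start from a point $\x_d$ with time coordinate $T/2$. Given $\x_j$, let $\x_{j+1}$ maximise $z_{L^{j+1}}-z_{L^j}$ over the finite subset of $Q_{L^j}(\x_j)$ provided by Step 2. The point $\x_j$ is $\mathcal F_{L^j}$-measurable, so by independence
$$
\E\,z_{L^{j+1}}(\x_{j+1})\geq\E\,z_{L^j}(\x_j)-\E\,\Omega_{L^j}+(\sqrt{6\kappa}-\epsilon/4)\log L .
$$
We sum over $d\leq j<\ell$. For $\ell$ large and then $N$ large, the maximum of $z_N$ over $[T/4,3T/4]\times M$ has expectation at least $(\sqrt{6\kappa}-\epsilon/2)\log N$. By Gaussian concentration, the variance of this maximum is at most $\sup\sigma_N=O(\log N)$. Together with Step 1, this proves the lemma.
\end{proof}

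\subsection{Proof of Theorem~\ref{thm3}}
For $\gamma_*<\gamma<2$ we have $\sqrt6\,\gamma-\gamma^2/2>2$. By Lemma~\ref{high}, there is $c>0$, independent of $T$, with the following property. On an $\mathcal F_N$-measurable event of probability tending to one, we can choose an $\mathcal F_N$-measurable point $\x\in[T/4,3T/4]\times M$ such that
\begin{equation}\label{peak}
\Theta_N\geq N^{2+c}\quad\text{on }Q_N(\x).
\end{equation}
For $\x=(t_0,x_0)$ and $N$ large, let
$$
\chi_{N,\x}(t,x)=\psi(N|t-t_0|)\,\psi\big(N^{2/d}\dist(x,x_0)\big).
$$
This function is smooth and supported in $Q_N(\x)$, and
\begin{equation}\label{test}
\int\chi_{N,\x}\gtrsim N^{-3},\qquad\|(\partial_t^2+A^2)\chi_{N,\x}\|_{L^1(\R\times M)}\lesssim N^{-1}.
\end{equation}
For even $d$ the second bound follows by differentiation, since $A^2=D^d$. For odd $d$ we also apply the inequality $\|Df\|_{L^1}^2\lesssim\|f\|_{L^1}\|D^2f\|_{L^1}$ to $f=D^{d-1}\chi_{N,\x}$. This inequality holds because $D=C\int_0^\infty(1-e^{-rD^2})r^{-3/2}dr$ and $e^{-rD^2}$ is a contraction on $L^1$.

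\smallskip
(1) The function $w_N=u_N-z_N$ satisfies $(\partial_t^2+A^2)w_N=-\beta\Theta_Ne^{\beta w_N}$. Let $R_N=\|w_N\|_{L^\infty([0,T]\times M)}$. Testing against $\chi_{N,\x}$ and using \eqref{peak} and \eqref{test}, we obtain
$$
e^{-\beta R_N}N^{c-1}\lesssim R_NN^{-1}.
$$
Hence $R_N\geq\frac c{2\beta}\log N$ for large $N$.

\smallskip
(2) Since $\gamma^2<2$, Proposition~\ref{gibbs} and \eqref{shift} apply almost surely. Let $\mathfrak m$ be the supremum of $N\int\chi_{N,\x}\,d\Theta$ over all large dyadic $N$ and all $\x\in[T/4,3T/4]\times M$. If \eqref{eq} has a solution with $u-z\in C([0,T]\times M)$, the same test shows that $\mathfrak m<\infty$. It is enough to consider rational $T$. So it remains to prove that $\mathfrak m=\infty$ almost surely.

Condition on $\mathcal F_N$ and assume \eqref{peak}. The martingale $\big(\int\chi_{N,\x}\theta_{N,N'}\big)_{N'\geq N}$ has mean $\gtrsim N^{-3}$. By Lemma~\ref{cov},
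$$
\E[\theta_{N,N'}(t,x)\theta_{N,N'}(t,y)]\lesssim1+\big(N\dist(x,y)^{d/2}\big)^{-\gamma^2}.
$$
As $\gamma^2<2$, Minkowski's inequality in $t$ shows that the martingale has $L^2$ norm $O(N^{-3})$. By the Paley--Zygmund inequality, its limit exceeds $c_1N^{-3}$ with conditional probability at least $c_1$, for a constant $c_1>0$. When this happens, \eqref{peak} gives $\mathfrak m\geq c_1N^c$.

Thus, for every $R$, we have $\mu(\mathfrak m>R\,|\,\mathcal F_N)\geq c_1$ with probability tending to one. These conditional probabilities converge almost surely to $\one_{\{\mathfrak m>R\}}$. Hence $\mathfrak m>R$ almost surely for every $R$, and Theorem~\ref{thm3} is proved.\qed

\end{document}
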